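# Random Generation and Approximate Counting for Ambiguous Grammars with Copying

Claude

*Autonomous unpublished manuscript*

## Introduction

Random generation and approximate counting have been studied side by side since Jerrum, Valiant and Vazirani (1986). For formal languages the main obstacle to both is ambiguity: derivations are easy to count and to sample, but a word may have many of them. Santini (2010) showed that efficient algorithms pass from a combinatorial structure to any structure that it describes with polynomially bounded and efficiently computable ambiguity (see also Bertoni, Goldwurm and Santini, 2001). This solves both problems for the *polynomially ambiguous* members of three classes: context-free languages, languages of polynomial time one-way auxiliary pushdown automata, and rational trace languages.

For approximate counting and almost uniform generation, the bound on ambiguity has since been removed. Gore et al. (1997) treated all context-free languages in quasi-polynomial time. Polynomial time was reached by Arenas et al. (2021) for finite automata, by Meel and de Colnet (2026) for context-free grammars and DNNF circuits, and by de Colnet, Meel and Mathur (2026) for rational trace languages. Sun and Meel (2026) and Vatsa and Eiers (2026) gave faster schemes for context-free grammars, and Hecher and Lanzinger (2025) described the corresponding counting class.

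The schemes for grammars rest on an exchange property: if the word derived at a node is replaced by another one, distinct contexts still give distinct words. This fails when a derived word can be *copied*. If two words $x,y$ of equal length are followed by $t$ copies, each of either $x$ or $y$, we get $2^t$ words when $x\ne y$ and only one when $x=y$. An exponentially rare kind of pair can thus account for almost the whole language. In this paper we show that both problems can nevertheless be solved in polynomial time.

**Macro grammars.** We consider the inside-out macro grammars of Fischer (1968), extended so that a nonterminal may return several words. For every such grammar, *whatever its ambiguity*, we give a fully polynomial approximation scheme, a fully polynomial almost uniform generator, and an exactly uniform generator working in expected polynomial time. The result covers the three classes above. It also covers parallel multiple context-free languages, EDT0L languages and regular expressions with back-references, for which we know of no earlier scheme.

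**Limits.** The grammar may be part of the input, provided the number of words handled by one nonterminal is bounded. Without this bound, or with parameters passed by name, approximate counting is NP-hard. We also exhibit a language covered by our theorem whose slices have no polynomial size circuits of the kind treated by Meel and de Colnet.

### Structure of the paper

Section 1 gives the definitions and the main theorem. Section 2 contains the combinatorial core, which controls the ways in which two contexts can produce the same word. Section 3 builds a weighted sample of derivations, and Section 4 obtains the three algorithms from it. Applications and limits are discussed in Sections 5 and 6. Two auxiliary lemmas are proved in the appendix.

## 1 Preliminary Notions

This section defines the algorithms and the grammars we deal with, and states our result.

### 1.1 Generators and approximation schemes

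As in Santini (2010), algorithms run on a random access machine with an unbiased coin, and $\#A$ is the cardinality of $A$. For a language $L$, let $L_n$ be its set of words of length $n$.

The following two kinds of algorithm work in bounded time and may return a failure symbol $\bot$, with probability less than $1/4$. Conditionally on not failing,

- a *randomized approximation scheme* (r.a.s.) returns a number in $(1\pm\varepsilon)\#L_n$ with probability greater than $3/4$;
- an *almost uniform generator* returns each $w\in L_n$ with probability in $(1\pm\varepsilon)/\#L_n$, and returns nothing else.

### 1.2 Macro grammars

A *pattern* $c$ is a word made of letters and of variables $X_1,X_2,\dots$. For a tuple of words $x$, we write $c[x]$ for the word obtained by replacing each $X_i$ with $x_i$.

**Definition 1.1.** In a *macro grammar of width $r$*, each nonterminal has at most $r$ parameters and at most $r$ results. The start symbol has no parameter and one result. Productions have the forms
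$$\text{(I)}\quad A(X)\to(c_1,\dots,c_q),\qquad\qquad \text{(II)}\quad A(X)\to B\bigl(X',C(X'')\bigr),$$
where the $c_j$ are patterns in the parameters $X$, and $X',X''$ are subsequences of $X$.

A *derivation* $\tau$ of $A$ and its *value* $\tau[x]$ on an input tuple $x$ are defined recursively. A production (I) is a derivation, with value $(c_1[x],\dots,c_q[x])$. If $\rho$ is a production (II), and $\sigma,\sigma'$ are derivations of $C$ and $B$ respectively, then $(\rho,\sigma,\sigma')$ is a derivation, with value $\sigma'[x',\sigma[x'']]$. The language of the grammar consists of the values of the derivations of the start symbol.

Productions with arbitrary nested calls reduce to these forms by making the calls one at a time and carrying the intermediate words as parameters. For instance, the context-free production $A\to BC$ becomes $A()\to A'(B())$, $A'(X)\to A''(X,C())$, $A''(X,Y)\to XY$. Observe that every derivation acts on its input as a tuple of patterns.

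**Theorem 1.2.** *Let $r\ge2$. Given a macro grammar $G$ of width $r$ generating $L$, and $n>0$ with $L_n\neq\varnothing$, there are*

1. *a r.a.s. for $\#L_n$ working in time $(|G|n)^{r^{O(1)}}\varepsilon^{-2}\log(2/\varepsilon)$;*
2. *an almost uniform generator for $L_n$ working in time $(|G|n\log(2/\varepsilon))^{r^{O(1)}}$;*
3. *a generator that never fails, returns each word of $L_n$ with probability exactly $1/\#L_n$, and works in expected time $(|G|n)^{r^{O(1)}}$.*

### 1.3 A normal form

By coding letters as blocks of equal length, we may assume that the alphabet is $\{0,1\}$ and that $n\ge2$. The next lemma is proved in the appendix.

**Lemma 1.3.** *In time $|G|^{O(1)}n^{r^{O(1)}}$ one can build a macro grammar of width $r$ generating exactly $L_n$, with nonterminals $1,\dots,m$ and start symbol $m$, such that:*

1. *each nonterminal prescribes positive lengths for its parameters and results, the productions respect them, and the results have total length at most $n$;*
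2. *in every derivation, each parameter occurs in some result;*
3. *each nonterminal carries a nonempty interval of integers. If this is a singleton, its productions have form (I). Otherwise they have form (II), with $B,C<A$, and the interval of $A$ is that of $C$ followed by that of $B$.*

From now on we work with this grammar. By 2, the inputs and results of all subderivations of $\tau$ are factors of the words in $\tau[x]$. By 3, no nonterminal occurs twice in a derivation. Hence, if there are $p$ productions, each nonterminal has at most $T=(p+1)^m$ derivations.

Order the derivations of each nonterminal lexicographically, comparing $\rho$, then $\sigma$, then $\sigma'$. We say that $\tau$ is *first for $x$* if it is the least derivation with value $\tau[x]$ on input $x$. In that case each subderivation of $\tau$ is first for the input it receives.

This property can be tested in time $(mp)^{O(1)}n^{O(r)}$. For $A=1,\dots,m$, and for all inputs and results made of factors of $\tau[x]$, compute the least derivation by trying each production and each tuple of factors as the value of $C$.

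## 2 Occurrences in Patterns

Here we show that, for a fixed number of variables, $O(\log n)$ bits suffice to describe the coincidences that make two patterns produce the same word.

Fix lengths $1\le\ell_1,\dots,\ell_r\le n$ for the variables. In this section all tuples have these lengths, all patterns produce words of length at most $n$, and the alphabet is arbitrary. Positions are counted from $0$.

A *tile* of $c$ is the interval of $c[x]$ filled by one occurrence of a variable. An occurrence of $x_i$ in $c[x]$ is *exposed* if its interval is not properly contained in a tile. Let $\mathrm{Exp}(c,x)$ be the set of pairs ($i$, position) of the exposed occurrences.

**Lemma 2.1.** *If $c[x]=c'[x]$, $\mathrm{Exp}(c,x)=\mathrm{Exp}(c,b)$ and $\mathrm{Exp}(c',x)=\mathrm{Exp}(c',b)$, then $c[b]=c'[b]$.*

*Proof.* The two words agree at positions lying in no tile of either pattern. For any other position take a longest tile containing it, say a tile $X_i$ of $c'$. It gives an exposed occurrence of $x_i$ in $c[x]$. Hence both $c[b]$ and $c'[b]$ carry $b_i$ on that interval. ∎

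**Theorem 2.2.** *Let $h=166r^4$. One can assign to each pair $(c,x)$ an object $\mathrm{code}(c,x)$ so that:*

1. *it takes at most $n^h$ values when $c$ is fixed, and at most $n^h$ values when $x$ is fixed;*
2. *$c$ and $\mathrm{code}(c,x)$ determine $\mathrm{Exp}(c,x)$;*
3. *if $\mathrm{code}(c,x)=\mathrm{code}(c',x)=\mathrm{code}(c,b)$ and $c[x]=c'[x]$, then $c[b]=c'[b]$.*

Codes are used only in the analysis and are never computed. The proof begins with occurrences that meet at most two tiles.

### 2.1 Junctions

Let $v,y,z$ be words of length $\lambda$. A *junction* is a triple $(d,u,e)$, where $d,e\ge0$ are integers, $u$ is a word, and $d+|u|+e=\lambda$. We say that $(v,y,z)$ *satisfies* it if $y$ consists of the last $d$ letters of $v$, then $u$, then the first $e$ letters of $z$.

We use the theorem of Fine and Wilf (1965): a word of length at least $\alpha+\beta$ with periods $\alpha$ and $\beta$ has period $\gcd(\alpha,\beta)$.

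**Lemma 2.3.** *Let $(v,y,z)$ satisfy a set $\mathcal K$ of junctions, and let $\pi$ be the least period of $y$. There is a* basis *$\mathcal B\subseteq\mathcal K$ with $\#\mathcal B\le27$ such that every $(v',y',z')$ that satisfies $\mathcal B$, and in which $y'$ has period $\pi$, satisfies $\mathcal K$.*

*Proof.* The *gap* of a junction is the closed interval $[d,f]$, where $f=\lambda-e$.

*Junctions whose gaps share a point.* For such a group, select those with the least and greatest $d$, say $d_0\le d_1$, and those with the least and greatest $f$. These four force $y'$ to agree with $y$ on $[d_0,\max f)$, so all the middle parts $u$ match.

If $d_0=d_1$, all left parts match too. If $d_0<d_1$, both $y[0,d_1)$ and $y'[0,d_1)$ have period $d_1-d_0$ and agree on their last $d_1-d_0$ letters, so they are equal. Then $v$ and $v'$ have the same last $d_1$ letters, and again all left parts match. Right parts are symmetric.

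*Junctions with $d<\pi$ or $e<\pi$.* Suppose that four junctions have disjoint gaps $[d_1,f_1]<\dots<[d_4,f_4]$. Then $y[0,d_4)$ has period $\alpha=d_4-d_3$, and $y[f_1,\lambda)$ has period $\beta=f_2-f_1$. Their common part has length at least $\alpha+\beta$, so it has period $\gcd(\alpha,\beta)$. It contains a full period of each of the two factors, so this period extends to both, and hence to $y$. Therefore $\pi\le\alpha\le d_4$ and $\pi\le\beta\le e_1$.

It follows that the junctions with $d<\pi$ have no four disjoint gaps, so three points meet all their gaps. The same holds for those with $e<\pi$. We obtain at most six groups of the previous kind, and select at most $24$ junctions.

*Junctions with $d,e\ge\pi$.* If $d<d'$ both occur, then $y[0,d')$ has periods $\pi$ and $d'-d$, and its length is at least their sum. Their gcd is then a period of $y$, so $\pi$ divides $d'-d$. Likewise all values of $e$ are congruent modulo $\pi$. Select the junctions with greatest $d$, greatest $e$ and longest $u$. Since $y$ and $y'$ have period $\pi$, these imply all the other left, right and middle parts respectively. ∎

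### 2.2 Proof of Theorem 2.2

We proceed by induction on the number of variables. With no variables the code is empty. Otherwise let $\lambda=\min_i\ell_i$. We eliminate the variables of length $\lambda$ by a recoding, in the spirit of the recompression method of Jeż (2016).

*Recoding words.* The $2r$ *anchors* of $x$ are the prefixes and suffixes of length $\lambda$ of the $x_i$, numbered in a fixed way. For a word $w$, let $\hat w$ be the word of the same length whose symbol at each position records

- the numbers of the anchors that have an occurrence in $w$ starting there, and
- the letter of $w$, replaced by a blank if some anchor occurrence covers the position.

Let $\hat x_i$ consist of the first $\ell_i-\lambda+1$ symbols of the recoding of $x_i$. Then
$$x_i\text{ occurs in }w\text{ at a position}\iff \hat x_i\text{ occurs in }\hat w\text{ at that position}.\tag{1}$$
Indeed, suppose that $x_i$ occurs. The anchor occurrences starting in its first $\ell_i-\lambda+1$ positions lie inside it. Those starting before it cover only positions of it that are already covered by its prefix anchor. Conversely, each letter of $x_i$ is either shown in $\hat x_i$ or covered by an anchor occurrence recorded in $\hat x_i$.

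If $\ell_i=\lambda$, then $\hat x_i$ is a single symbol with a blank, and has at most $2^{2r}$ possible values. Let $\hat x$ be the tuple of the other $\hat x_i$.

*The head of the code.* Call an interval of length $\lambda$ in $c[x]$ *crossing* if it is contained in no tile. It consists of the last $d$ positions of a tile $X_j$, a constant word $u$, and the first $e$ positions of a tile $X_l$. We put $j=1$ if $d=0$, and $l=1$ if $e=0$. An anchor $y$ occurs there exactly when $(v,y,z)$ satisfies $(d,u,e)$, where $v$ is the suffix anchor of $x_j$ and $z$ is the prefix anchor of $x_l$.

For each of the $2r^3$ choices of $j$, $l$ and an anchor $y$, let $\mathcal K$ be the set of satisfied junctions arising in this way. The *head* of $(c,x)$ lists, for each choice, the least period of $y$ and a basis of $\mathcal K$. It also lists the symbols $\hat x_i$ with $\ell_i=\lambda$.

If $(c,x)$ and $(c,b)$ have the same head, Lemma 2.3 applied in both directions shows that they have the same sets $\mathcal K$. Thus $c$ and the head determine all crossing occurrences of anchors.

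*Recoding patterns.* Consider the recoding of $c[x]$. By (1), each tile $X_i$ begins with $\hat x_i$. Its last $\lambda-1$ positions are blank. Only crossing occurrences can start in these positions or in constant positions, and only crossing occurrences can cover a constant position. Hence
$$\widehat{c[x]}=\hat c[\hat x]$$
for a pattern $\hat c$ determined by $c$ and the head. Its variables are those with $\ell_i>\lambda$, shortened by $\lambda-1$. We define $\mathrm{code}(c,x)$ as the head followed by $\mathrm{code}(\hat c,\hat x)$.

*Property 1.* For fixed $c$, at most $n$ junctions can arise. For fixed $x$ and a fixed anchor, a satisfied junction is determined by $(d,e)$, so at most $n^2$ can arise. In both cases the number of heads is at most
$$2^{2r^2}\bigl(n(n^2+1)^{27}\bigr)^{2r^3}\le n^{166r^3}.$$
In the first case the head determines $\hat c$, and in the second $\hat x$ is fixed. Induction gives both bounds.

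*Property 2.* An exposed occurrence of a word $x_i$ of length $\lambda$ is either crossing or coincides with a tile of length $\lambda$. The head decides both cases. For longer $x_i$, (1) matches the exposed occurrences in $c[x]$ with those in $\hat c[\hat x]$, and induction applies.

*Property 3.* The pairs $(c,x)$ and $(c,b)$ give the same pattern $\hat c$. Let $\hat c'$ come from $(c',x)$. Since $\hat c[\hat x]=\hat c'[\hat x]$, induction gives $\hat c[\hat b]=\hat c'[\hat b]$. The left side is the recoding of $c[b]$ with the anchors of $b$.

By (1), on every tile $X_i$ of $c'$ the word $c[b]$ carries $b_i$. At a constant position of $c'$ whose letter is shown in $\hat c'$, the word $c[b]$ has that letter. Any other constant position of $c'$ is covered by a crossing anchor occurrence recorded in $\hat c'$. The anchor of $b$ with the same number therefore occurs there in $c[b]$. It also occurs there in $c'[b]$, by Lemma 2.3, because $b$ has the periods and satisfies the bases listed in the head of $(c',x)$. So $c[b]=c'[b]$. ∎

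**Corollary 2.4.** *For every $c$ and $x$ there is a system $\mathcal I(c,x)$ of at most $n^h$ inequations $c[\cdot]\ne c''[\cdot]$ between patterns of equal length, satisfied by $x$, with the following property. If $b$ satisfies $\mathcal I(c,x)$, $c[b]=c'[b]$ and $\mathrm{code}(c,b)=\mathrm{code}(c',b)$, then $c[x]=c'[x]$.*

*Proof.* Partition the tuples into at most $n^h$ cells according to $\mathrm{code}(c,\cdot)$. For each cell choose, if there is one, a pattern $c''$ that agrees with $c$ on the whole cell but not at $x$. By property 3, $c'$ agrees with $c$ on the cell of $b$. If $c[x]\ne c'[x]$, some $c''$ was chosen for this cell, and $b$ violates its inequation. ∎

## 3 Sampling Derivations

All parts of Theorem 1.2 will follow from the next statement. Put $M=\#L_n$.

**Lemma 3.1.** *For $0<\delta\le1/2$, there is an algorithm that lists finitely many weights $Z(w)\ge0$, for $w\in L_n$ (unlisted weights being $0$), with total $Z$, such that*
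$$\mathrm E[Z(w)]=1\ \text{ for all }w\in L_n,\qquad Z\le T,\qquad \Pr\{|Z-M|>M/8\}\le\delta .$$
*It works in time $(|G|n\log(1/\delta))^{r^{O(1)}}$, counting a draw from an explicit rational distribution as one step.*

The algorithm keeps a weighted sample for each nonterminal, from the bottom up. Canonical derivations and an exchange lemma are used in this way by Meel and de Colnet (2026), and unbiased weighted samples by Sun and Meel (2026) and Vatsa and Eiers (2026). Copying requires a different exchange lemma, and a way to keep rare derivations in the sample. For the latter we follow the general idea of sensitivity sampling (Langberg and Schulman, 2010).

### 3.1 An exchange lemma

Let $\Theta$ consist of $0$, $1$ and $n$ auxiliary letters, which stand for letters not yet known. From now on, inputs are tuples over $\Theta$. A *specialization* is a letter-to-letter morphism $\varphi$ of $\Theta^*$ fixing $0$ and $1$. We also call $\varphi(x)$ a specialization of $x$. Since $\tau[\varphi(x)]=\varphi(\tau[x])$, a derivation that is first for $\varphi(x)$ is first for $x$.

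A *test* for the nonterminal $A$ is a set $Q$ of result tuples $y$ defined by at most $(m-A)n^h$ inequations
$$c[\varphi(y)]\ne c'[\varphi(y)].$$
Here $c,c'$ are patterns over $\Theta$ of equal length at most $n$, and the specialization $\varphi$ may vary with the inequation. A *sector* of $A$ is a set
$$F(A,x,Q)=\{\tau:\ \tau\text{ is a derivation of }A,\ \tau\text{ is first for }x,\ \tau[x]\in Q\}.$$
Its size is the number of distinct values in $Q$ that $A$ takes on input $x$. Let $s(\sigma)$ be the least size of a sector containing $\sigma$, with $s(\sigma)=\infty$ if there is none. Put $R=n^{2r+h}$.

**Lemma 3.2.** *Let $F$ be a sector of $A$, and let $\Omega$ be a set of derivations of nonterminals smaller than $A$ with pairwise disjoint intervals. The number of $\tau\in F$ containing all members of $\Omega$ as subderivations is at most*
$$U(F,\Omega)=\#F\prod_{\sigma\in\Omega}\frac R{s(\sigma)}.$$

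*Proof.* Let $F=F(A,g,Q)$, and list $\Omega$ as $\sigma_1,\dots,\sigma_k$ by increasing intervals. Call a set of derivations of $A$ *$j$-good* if their values on $g$ are distinct and lie in $Q$, and each of them contains $\sigma_1,\dots,\sigma_j$, each first for the input it receives.

The set to be counted is $k$-good. We may assume it is nonempty, so all $s(\sigma_j)$ are finite. A $0$-good set has at most $\#F$ members. It is therefore enough to turn a $j$-good set $D$ into a $(j-1)$-good set of size at least $\#D\cdot s(\sigma_j)/R$.

Let $B$ be the nonterminal of $\sigma_j$. For $\tau\in D$, let $x_\tau$ be the input received by $\sigma_j$. Evaluate $\tau$ on $g$ with the results of $\sigma_j$ left as variables, and concatenate the resulting patterns into one pattern $c_\tau$. Let $Q_\tau$ be the set of tuples $y$ that satisfy $\mathcal I(c_\tau,\sigma_j[x_\tau])$ and that give a final value in $Q$ when used as the results of $\sigma_j$.

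Since $B<A$, the set $Q_\tau$ is a test for $B$. It contains $\sigma_j[x_\tau]$, so $F(B,x_\tau,Q_\tau)$ contains $\sigma_j$ and has at least $s(\sigma_j)$ members $\sigma'$. Replace $\sigma_j$ by $\sigma'$ in $\tau$. The new value lies in $Q$, and the inputs of $\sigma_1,\dots,\sigma_{j-1}$ do not change, as they are computed earlier.

We claim that a given new value arises from at most $R$ pairs $(\tau,\sigma')$. The tuples $x=x_\tau$ and $y=\sigma'[x]$ consist of factors of that value, which leaves at most $n^{2r}$ choices, and they determine $\sigma'$. For fixed $y$ there are at most $n^h$ values of $\mathrm{code}(c_\tau,y)$. If $\tau$ and $\tau'$ agree in all these data, Corollary 2.4 gives $c_\tau[\sigma_j[x]]=c_{\tau'}[\sigma_j[x]]$. This says that $\tau[g]=\tau'[g]$, so $\tau=\tau'$.

Keeping one derivation for each new value gives the required set. ∎

### 3.2 Blocks

In view of Lemma 3.2, a sampled derivation $\sigma$ should have weight much smaller than $s(\sigma)$. We now show how to ensure this without computing $s(\sigma)$.

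Regard a derivation as the concatenation of its patterns. For two inputs $x,x'$ of $A$, put
$$\Gamma(x,x')=\{\tau:\mathrm{Exp}(\tau,x)=\mathrm{Exp}(\tau,x')\}.$$
Let $\nu$ be a nonnegative rational weight function on the derivations of $A$. The members of its support are called *candidates*. We say that $\nu$ is *accurate* if
$$|\nu(H)-\#H|\le\#F/8$$
for every sector $F$ of $A$ and every set $H=F\cap\Gamma(x,x')$. This includes the case $H=F$.

**Lemma 3.3.** *Let $\Lambda\ge2$ bound the ratio of the total weight to the least positive weight. One can compute at most $(mn\log\Lambda)^{r^{O(1)}}$ sets of candidates, called* blocks, *which cover all candidates and have the following property. If $\nu$ is accurate, every candidate $\sigma$ lies in a block $K$ with $\nu(K)\le3s(\sigma)$. The computation is deterministic and takes polynomial time, with exponent $r^{O(1)}$.*

*Proof.* We need four tools.

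*Linear encoding.* Word equations become linear once the lengths are fixed (see Saarela, 2015). For a word or pattern $c$, let $\mathrm{enc}(c)$ be the vector whose coordinate for a symbol is $\sum2^i$, over the positions $i$ where that symbol starts. This encoding is injective, and
$$\mathrm{enc}(c[x])=\mathrm{enc}(c)|_{\text{letters}}+\sum_i\mathrm{enc}(c)_{X_i}\,\mathrm{enc}(x_i).\tag{2}$$
Derivations thus become points of $\mathbf Q^\Delta$, with $\Delta=r(r+2)$. For fixed $x$, those $\tau$ for which $\tau[x]$ violates a given inequation of a test are the ones lying in a certain affine subspace.

Let $\mathrm{Ker}(x)$ be the kernel of the linear map of $\mathrm{enc}(c)$ given by (2), for patterns over $\{0,1\}$. Its dimension is at most $r$, it can only grow when $x$ is specialized, and it determines which derivations have equal values on $x$.

*Spread sets.* Put $\eta=1/(4mn^h)$. A set $K$ of candidates is *spread* if every affine subspace contains either all of $K$ or at most a fraction $\eta$ of its weight. Any set of candidates can be partitioned into at most $1+\eta^{-\Delta}\ln\Lambda$ spread sets, as follows.

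While the set is not spread, intersect it with a violating subspace. It suffices to search the subspaces spanned by at most $\Delta$ candidates. The dimension drops each time, so we reach a spread set holding at least a fraction $\eta^\Delta$ of the weight. Remove this set and repeat.

*Listing specializations.* Let $g$ be an input and $D$ a set of derivations. An exposed occurrence in $\tau[x]$ amounts to a set of equalities among the letters of $x$ and the constants $0,1$. A consistent set of such occurrences, for $\tau\in D$, has a most general solution among the specializations of $g$. It is found by identifying letters, and is unique up to renaming the auxiliary ones.

This solution is also the most general one for the set of *all* its exposed occurrences. By Theorem 2.2, applied to the concatenation of $D$, there are at most $(n+n\#D)^h$ such solutions. We list them by adding one occurrence at a time, and call the list $\mathrm{Spec}(g,D)$. Every specialization $x$ of $g$ is a specialization of some $g'\in\mathrm{Spec}(g,D)$ with $D\subseteq\Gamma(x,g')$.

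*Nets.* Let $g_0$ be an input made of distinct auxiliary letters, so that every input is a specialization of $g_0$. A *net* of $K$ is a subset meeting every set $K\setminus\Gamma(x,x')$ of weight at least $\nu(K)/4$. There are at most $(n+2)^{2n}$ such sets, and they can be listed by letting $x,x'$ range over $\mathrm{Spec}(g_0,K)$. By averaging, some candidate lies in a quarter of the sets not yet met. The greedy choice therefore gives a net of size $O(n\log n)$.

*Construction.* We build a tree of inputs with root $g_0$. At a node $g$, partition the candidates that are first for $g$ into spread sets, and declare these to be blocks. Let $D_g$ be the union of their nets. The children of $g$ are those $g'\in\mathrm{Spec}(g,D_g)$ with $\mathrm{Ker}(g')\ne\mathrm{Ker}(g)$. Finally, add the set of all candidates as one more block.

The tree has depth at most $r$. Each node has $(mn\log\Lambda)^{r^{O(1)}}$ blocks and children. This gives the bounds on size and time.

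*Correctness.* Let $\nu$ be accurate, and let $\sigma$ be a candidate in a sector $F(A,x,Q)$ of size $s(\sigma)$. Walk down from the root. At a node $g$ of which $x$ is a specialization, take $g'\in\mathrm{Spec}(g,D_g)$ such that $x$ is a specialization of $g'$ and $D_g\subseteq\Gamma(x,g')$. Move to $g'$ if it is a child. The walk stops at a node $g$ with $\mathrm{Ker}(g')=\mathrm{Ker}(g)$.

Write $x=\varphi(g)$, and put
$$F=F(A,g,\varphi^{-1}Q),\qquad H=F\cap\Gamma(x,g').$$
The set $F$ is a sector and contains $\sigma$. The members of $H$ have distinct values on $g$, hence on $g'$, hence on $x$ by Lemma 2.1. These last values lie in $Q$, so $\#H\le s(\sigma)$.

Let $W$ be the total weight of the blocks of $g$ that meet $F$. In such a block, each inequation of $\varphi^{-1}Q$ holds for some member, so it fails on at most a fraction $\eta$ of the weight. Thus at most a quarter of the block's weight is outside $F$. Less than a quarter is outside $\Gamma(x,g')$, since this set contains the net. Hence $\nu(H)\ge W/2$.

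By accuracy, $\#F\le\frac87\nu(F)\le\frac87W$. Using accuracy again,
$$s(\sigma)\ge\#H\ge\frac W2-\frac W7\ge\frac W3 .$$
The block of $g$ containing $\sigma$ has weight at most $W$. ∎

### 3.3 Proof of Lemma 3.1

The algorithm depends on an integer $N$, fixed below. All weights are initially $0$.

**Algorithm 1.** A weighted sample of $L_n$.

```
for A = 1, ..., m do
    for each production ρ of A of form (I) do ν(ρ) ← 1
    for each derivation τ = (ρ,σ,σ') of A with μ(σ)μ(σ') > 0 do
        ν(τ) ← μ(σ)μ(σ')
    if A < m then
        compute the blocks of A
        assign each candidate to a lightest block containing it
        for each nonempty set Π of candidates assigned to one block do
            repeat N times
                draw σ in Π with probability ν(σ)/ν(Π)
                μ(σ) ← μ(σ) + ν(Π)/N
for each candidate τ of m that is first, with value w, do Z(w) ← ν(τ)
```

*Computation time.* The draws preserve total weight. By induction, the total weight at $A$ equals the number of derivations of $A$, so $Z\le T$. The weights of derivations with $k$ nodes are integer multiples of $N^{-k}$, and $k\le m$. We may thus take $\Lambda=TN^m$. Each nonterminal has at most
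$$J=(mnp\log N)^{r^{O(1)}}$$
blocks and at most $p(JN)^2$ candidates. The time is $(|G|nN)^{r^{O(1)}}$.

*Expectation.* Let $H$ be a set of derivations of $A$, and let $\Omega$ be as in Lemma 3.2. For $t\ge0$ smaller than $A$ and than all nonterminals of $\Omega$, define
$$Y_t(H,\Omega)=\sum_{\tau\in H\text{ containing }\Omega}\ \prod_\sigma\mu(\sigma).$$
The product is over the maximal subderivations $\sigma$ of $\tau$ whose nonterminal is at most $t$, omitting those inside a member of $\Omega$. Thus $Y_0(H,\Omega)$ counts the members of $H$ containing $\Omega$, and $Y_{A-1}(H,\varnothing)=\nu(H)$.

If the interval of $t$ meets an interval of $\Omega$, then $Y_t=Y_{t-1}$. Otherwise, since $t$ occurs at most once in each derivation,
$$Y_t(H,\Omega)-Y_{t-1}(H,\Omega)=\sum_{\sigma\text{ of }t}\bigl(\mu(\sigma)-\nu(\sigma)\bigr)\,Y_{t-1}(H,\Omega\cup\{\sigma\}).\tag{3}$$
Given the earlier steps, $\mu(\sigma)$ has mean $\nu(\sigma)$. So $Y_t$ is a martingale. Taking for $H$ the first derivation of $w$ alone gives $\mathrm E[Z(w)]=1$.

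*Concentration.* Consider all triples $(F,H,\Omega)$ in which $F$ is a sector and $H=F\cap\Gamma(x,x')$. An inequation or an input is described by $O(n\log(n+r))$ bits, and $\Omega$ has at most $(T+1)^m$ values. So the logarithm of the number of triples is $(|G|n)^{r^{O(1)}}$, independently of $N$.

Say that step $t$ is *bad* if, for some triple for which $Y_t$ is defined,
$$|Y_t(H,\Omega)-Y_0(H,\Omega)|>U(F,\Omega)/8 .$$
Suppose that step $t-1$ is not bad. Then $\nu$ is accurate on the nonterminal $t$, so Lemma 3.3 gives $\nu(\Pi)\le3s(\sigma)$ for every $\sigma\in\Pi$. Also, by Lemma 3.2,
$$Y_{t-1}(H,\Omega\cup\{\sigma\})\le2\,U(F,\Omega)\,R/s(\sigma).$$
Hence (3) is a sum of at most $JN$ centred terms, one for each draw, each of absolute value at most $6R\,U(F,\Omega)/N$.

Freeze all the martingales after the first bad step. Those with $U(F,\Omega)=0$ are then constant. For the others we use the inequality of Azuma (1967): a martingale with $k$ increments, each bounded by $a$, moves by more than $z$ with probability at most $2e^{-z^2/(2ka^2)}$. Each frozen martingale therefore exceeds its threshold at a given step with probability at most
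$$2\exp\bigl(-N/(4608\,mJR^2)\bigr).$$
Since $J$ is polylogarithmic in $N$, a choice $N=(|G|n\log(1/\delta))^{r^{O(1)}}$ makes the sum over all triples and steps at most $\delta$.

So with probability at least $1-\delta$ no step is bad. In that case, taking $H=F$ to be the sector of all first derivations of $m$, we get $|Z-M|\le M/8$. ∎

## 4 Counting and Generation

We now prove the three parts of Theorem 1.2. A *run* is an execution of Algorithm 1. With an unbiased coin, each draw is made by rejection, and each attempt succeeds with probability at least $1/2$. In parts 1 and 2 we cap the number of attempts and return $\bot$ if a cap is reached. Recall that $1\le M\le T$.

### 4.1 Randomized counting

Take $\delta=T^{-2}$. Then $\mathrm E[Z]=M$ and $\mathrm{Var}[Z]\le M^2/64+1\le2M^2$. By Chebyshev's inequality, the mean of $\lceil16/\varepsilon^2\rceil$ runs lies in $(1\pm\varepsilon)M$ with probability at least $7/8$. Caps logarithmic in the total number of draws make the probability of $\bot$ at most $1/16$. This proves part 1.

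### 4.2 Almost uniform generation

For $\theta\ge1$, the procedure $\mathrm{Trial}(\theta)$ makes one run. If $Z>\theta$ it returns $\bot$. Otherwise it returns each $w$ with probability $Z(w)/\theta$, and $\bot$ with the remaining probability. It thus returns $w$ with probability
$$\frac{1-e_w}{\theta},\qquad\text{where }e_w=\mathrm E\bigl[Z(w)\mathbf 1_{Z>\theta}\bigr].\tag{4}$$

Take $\delta=\varepsilon/(100T^2)$ and $\theta=\max\{1,2Z'\}$, where $Z'$ comes from an independent run. Then $\mathrm E[1/\theta]\ge1/(3M)$ and $\Pr\{Z>\theta\}\le2\delta$. Choose caps that are reached with total probability at most $\delta$. The probability of each word then differs from $\mathrm E[1/\theta]$ by at most $3\delta T$, a relative error below $\varepsilon/10$. Returning the first success among five independent attempts proves part 2.

### 4.3 Exactly uniform generation

Two errors have to be removed: the term $e_w$ in (4), and the chance that $\theta$ is too small. We use a version of the Bernoulli factories of Huber (2016, 2017), proved in the appendix.

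**Lemma 4.1.** *From a coin of unknown bias $q\le1/4$ one can produce a bit of bias exactly $2q$, with $O(1)$ expected tosses and time.*

Take $\delta=8^{-n}/T$, and call $\theta$ *safe* if $\theta\ge3M/2$. For safe $\theta$ we have $e_w\le T\delta=8^{-n}$.

*The first error.* Let $\tau$ be the first derivation of $w$. In a *planted run*, for each proper subderivation $\sigma$ of $\tau$, we force one of the $N$ draws from the set $\Pi$ containing $\sigma$, chosen at random, to return $\sigma$. This device appears in Andrieu, Doucet and Holenstein (2010) and in Vatsa and Eiers (2026). With respect to an ordinary run, a planted run has density
$$\prod_\sigma\frac{\mu(\sigma)}{\nu(\sigma)}=\nu(\tau)=Z(w).$$
So the event $Z>\theta$ in a planted run is a coin of bias $e_w$.

The procedure $\mathrm{Trial}^*(\theta)$ calls $\mathrm{Trial}(\theta)$ and keeps its output $w$ with probability
$$\sum_{j\ge0}2^{-j-1}(2e_w)^j=\frac1{2(1-e_w)},$$
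by drawing $j$ and applying Lemma 4.1 $j$ times. The first time a planted run has $Z>\theta$, it computes $M$ by testing all $2^n$ words, and returns $\bot$ if $\theta$ is not safe.

For safe $\theta$, each word is returned with probability exactly $1/(2\theta)$, and the exhaustive search has probability $O(8^{-n})$. For unsafe $\theta$, the procedure behaves as with a coin of bias $0$ until it stops. It then makes $O(1)$ expected runs and at most one search.

*The second error.* We cancel it in a rarely taken exhaustive branch, an idea also used by Göbel et al. (2024). Call a run *low* if $Z<3M/4$, and let $\beta\le\delta$ be the probability of this event. A *round* is as follows.

- With probability $1-2^{-n}$, make $2n$ runs, let $\theta$ be the maximum of $1$ and of their values $2Z$, and return $\mathrm{Trial}^*(\theta)$.
- With probability $2^{-n}$, list $L_n$ and choose $w$ in it uniformly. Using Lemma 4.1, continue with probability $(2^n-1)M4^{-n}(2\beta)^{2n}$, and otherwise return $\bot$. Obtain $2n$ low runs by rejection, and form $\theta$ from them as above. Return $w$ if $\mathrm{Trial}^*(\theta)\ne w$, and $\bot$ otherwise.

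In the first branch $\theta$ is safe unless all runs are low. Let $\chi(w)$ be the probability that $\mathrm{Trial}^*(\theta)=w$ given that they are all low (take $\chi=0$ if $\beta=0$). The two branches return $w$ with probabilities
$$(1-2^{-n})\bigl(\kappa+\beta^{2n}\chi(w)\bigr)\qquad\text{and}\qquad(1-2^{-n})\,\beta^{2n}\bigl(1-\chi(w)\bigr),$$
where $\kappa$ does not depend on $w$. Their sum does not depend on $w$ either.

In a round, exhaustive searches have probability $O(2^{-n})$. The search for low runs costs at most $2nM\beta^{2n-1}\le2n$ runs on average. Finally, in the first branch $7M/4\le\theta\le9M/4$ holds with probability at least $1-2n\delta$, so a round succeeds with probability bounded below by a positive constant. Repeating rounds until one succeeds proves part 3. ∎

## 5 Applications to Formal Languages

We apply Theorem 1.2 first to grammars with copying, and then to the other classes studied by Santini.

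**Corollary 5.1.** *With no hypothesis on ambiguity, each of the following admits a fully polynomial r.a.s., a fully polynomial almost uniform generator, and an exactly uniform generator working in expected polynomial time:*

1. *every inside-out macro language and every parallel multiple context-free language, and in particular every context-free or EDT0L language;*
2. *every language defined by a regular expression with back-references;*
3. *every language accepted in polynomial time by a one-way nondeterministic auxiliary pushdown automaton with logarithmic work space;*
4. *every trace language $[L]$ over a fixed independence alphabet, where $L$ is generated by a macro grammar as in Definition 1.1, and in particular every rational trace language.*

*Proof.* For 1, the inside-out grammars of Fischer (1968) have parameters and one result. The grammars of Seki et al. (1991) have several results and no parameters. Both reduce to Definition 1.1 as explained after it.

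For 2, use a nonterminal for each position of the expression. Its parameters hold the prefix produced so far and the captured words, completed or still open.

For 3, Santini (2010) builds from $n$, in polynomial time, a context-free grammar with the same words of length $n$ as the automaton. It yields a macro grammar of width $2$.

For 4, let $\pi_1,\dots,\pi_k$ be the projections on the pairs of dependent letters, equal letters included. Two words represent the same trace exactly when all their projections agree (Cori and Perrin, 1985). Let the morphism $\pi_0$ send a letter $a$ to $k-\sum_i|\pi_i(a)|$ copies of a padding letter. With a separator $\diamond$, the map
$$w\mapsto\pi_0(w)\diamond\pi_1(w)\diamond\dots\diamond\pi_k(w)$$
identifies the traces of length $n$ with certain words of length $k(n+1)$. The image of $L$ is generated by a macro grammar of width $r(k+1)$, in which each word is replaced by its $k+1$ images. ∎

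## 6 Some Remarks

We show that Theorem 1.2 cannot be obtained by compiling slices into the circuits of earlier work, and that two of its hypotheses are needed.

### 6.1 Copying and circuits

The schemes of Meel and de Colnet (2026) and Vatsa and Eiers (2026) apply to *union-product circuits*, that is, to smooth DNNF circuits. Each gate describes a set of assignments of letters to a fixed set of positions. A leaf assigns one position, a union combines gates with the same positions, and a product combines two gates with disjoint positions.

**Proposition 6.1.** *The language $L=\bigcup_{x\in\{0,1\}^*}\{ax,b\}^*$ is generated by a macro grammar, but for $n=2\ell^3$ every union-product circuit for $L_n$ has $2^{\Omega(\ell)}$ gates.*

*Proof.* The grammar derives $x$ and then appends $ax$ or $b$ repeatedly. For the lower bound we use the rectangle method of Bova et al. (2016).

Form a random word from $\ell^2$ slots $b^{o}axb^{\ell-1-o}$. Here $x\in\{0,1\}^\ell$ is uniform, and each slot has an independent uniform offset $0\le o<\ell$. Position $\ell$ of a slot, its *centre*, holds a letter of $x$ whose index is uniformly distributed.

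Descend along a derivation of the word, always entering the factor with more centres. We reach a gate whose positions include between one third and two thirds of the centres. The words having a derivation through a given gate remain in $L_n$ when their parts on the positions of that gate are exchanged.

Fix such a gate. With probability at least $1-2\ell e^{-\ell/3}$ over the offsets, every index of $x$ appears at a centre inside the gate and at a centre outside it. For such offsets at most one $x$ gives a word through the gate, since an exchange would otherwise produce unequal copies. Each gate thus accounts for probability at most $2\ell e^{-\ell/3}+2^{-\ell}$. ∎

### 6.2 Unbounded width and call by name

In the *outside-in* macro grammars of Fischer (1968), a parameter is an unevaluated term, and each of its occurrences is expanded independently.

**Proposition 6.2.** *Given a grammar and $n$ in unary, approximating $\#L_n$ within a factor $2$ is NP-hard*

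1. *for macro grammars of unbounded width;*
2. *for outside-in macro grammars with at most two parameters per nonterminal.*

*Proof.* Consider a graph with $v$ vertices and maximum cut $k$.

For 1, the grammar chooses bits $x_1,\dots,x_v$ and keeps them as parameters. For each edge $\{i,j\}$ it then appends, $t=v+3$ times, either $x_i$ or $x_j$. An assignment that cuts $k'$ edges gives $2^{tk'}$ words. So $2^{tk}\le\#L_n\le2^{v+tk}$, and the approximation determines $k$.

For 2, write $X+Y$ for a nonterminal rewriting to $X$ or to $Y$. In $v$ steps the grammar builds a parameter $X=z+z_1+\dots+z_v$, where $z$ is a fixed letter and $z_i$ is one of two new letters $a_i,b_i$. For each edge $\{i,j\}$ it writes $t=(v+3)^3$ copies of
$$(X+a_i+a_j)(X+b_i+b_j).$$
One copy gives $(v+2)^2$ words if the edge is cut, and $(v+2)^2-1$ otherwise. Each cut edge thus multiplies the number of words by the same factor, which is at least $2^{v+3}$. The union over all assignments adds a factor of at most $2^v$, so again $k$ is determined. ∎

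## 7 Conclusions and Open Problems

Neither ambiguity nor copying prevents polynomial time generation and approximate counting, as long as words are passed by value and boundedly many at a time. By Proposition 6.2, when the grammar is part of the input neither condition can be dropped unless $\mathrm{NP}\subseteq\mathrm{BPP}$.

In two respects our result does not replace that of Santini for polynomially ambiguous languages. Our exponents are far larger. Moreover, his exactly uniform generator works in bounded time and may fail, whereas ours has only an expected time bound. We do not know whether exact uniformity in bounded polynomial time is possible for arbitrary ambiguity, even for context-free languages. It also remains open whether the exponent can be made linear in $r$, and whether Theorem 1.2 extends to inside-out grammars of higher order.

## Appendix: Technicalities

### A.1 Proof of Lemma 1.3

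*Removing erasure.* In a derivation of a word of length $n$, mark components as *useful* by the following rules. The result of the root is useful. In a production (I), a parameter is useful if it occurs in a useful result. In a production (II), the useful results of $B$ are those of $A$. A result of $C$ is useful if the corresponding parameter of $B$ is. A parameter of $A$ is useful if it is passed to a useful parameter of $B$ or $C$.

Useful words are factors of the final word. Annotate each nonterminal, in all $n^{O(r)}$ ways, with its useful components and their lengths. Keep the productions consistent with these rules and lengths, and delete all useless or empty components. Every remaining parameter occurs in a result. The total result length does not increase from a node to its children, so we may discard the nonterminals where it exceeds $n$. The start symbol $S$, annotated with length $n$, generates exactly $L_n$. This gives properties 1 and 2.

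*Bounding derivations.* The *growth* of a nonterminal is its total result length minus its total parameter length. It is nonnegative. In a production (II), the growth of $A$ is at least the sum of those of $B$ and $C$.

A derivation of growth $0$ acts as a tuple of patterns with no letters, in which each parameter occurs once. There are $r^{O(r)}$ such tuples. We find the derivable ones by iterating to a fixed point, and add them as productions (I).

Now take a smallest derivation of a word of $L_n$. Its inner nodes have positive growth, so there are at most $n$ of them at each depth. No path repeats a nonterminal with the same input and the same results, since the derivation could then be shortened. Inputs and results consist of factors of the word, so the depth is at most $n^{2r}$ times the number of nonterminals. Every word of $L_n$ thus has a derivation with at most $z=|G|n^{O(r)}$ leaves. Adding $S()\to I(S())$ and $I(X)\to X$ makes exactly $z$ leaves possible.

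*Layering.* Take the nonterminals $(A,[i,j])$ for $1\le i\le j\le z$. If $i=j$, give them the productions (I) of $A$. If $i<j$, give them the productions (II) of $A$ with $(C,[i,k])$ and $(B,[k+1,j])$, for each $i\le k<j$. Number them by increasing $j-i$, with $(S,[1,z])$ last. This gives property 3. ∎

### A.2 Proof of Lemma 4.1

For rational $C>0$, a bit of bias $Cq/(1+Cq)$ is obtained by repeating the following until it returns. With probability $1/(1+C)$ return $0$. Otherwise toss the coin, and return $1$ on heads.

Put $C_i=3-2^{-i}$, and start stage $i=0$ with a counter $j=1$. In stage $i$, draw such bits with $C=C_i$, decreasing $j$ on $1$ and increasing it on $0$. If $j$ reaches $0$, output $1$. If $j$ reaches $4^{i+1}$, pass to stage $i+1$ with probability $(C_i/C_{i+1})^j$, and otherwise output $0$.

Since $C_iq\le3/4$, the counter has upward drift at least $1/7$, and stage $i$ takes $O(4^i)$ expected steps. The next stage is entered with probability at most $\exp(-2^{i+1}/3)$. Hence the expected time is $O(1)$, arithmetic included.

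The quantity $(C_iq)^j$, replaced by the output on termination, is a martingale with values in $[0,1]$. It starts at $2q$, so the output has mean $2q$. ∎
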